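\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\ML}{\mathcal{ML}}
\newcommand{\EMDL}{\mathcal{EMDL}}
\newcommand{\KT}{\mathcal{KT}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\idis}{\varovee}
\newcommand{\dep}[1]{{=}(#1)}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\bis}[1]{\rightleftarrows_{#1}}

\title{A Short Proof of the Expressive Completeness of\\
Extended Modal Dependence Logic}
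\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hella, Luosto, Sano and Virtema proved that extended modal dependence logic
and modal logic with intuitionistic disjunction define the same properties of
teams, namely the nonempty downward closed ones that are invariant under
bounded team bisimulation. We give a short, self-contained proof of this
theorem. The new ingredient is a Shannon expansion for downward closed
properties, in which one constancy atom tests whether a given type occurs in
the team. A single induction on this expansion gives expressive completeness
for both logics, and replaces the counting argument used so far.
\end{abstract}

\section{Introduction}

Whether one quantity determines another cannot be read off from a single
observation; several have to be compared. Team semantics, which goes back to
Hodges \cite{Hodges}, therefore evaluates formulas in sets of points.
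V\"a\"an\"anen built dependence logic \cite{Va07} and its modal version
\cite{Va08} on this idea. Ebbing et al.\ \cite{EHMMVV} allowed arbitrary modal
formulas inside dependence atoms, obtaining \emph{extended modal dependence
logic} $\EMDL$. They translated $\EMDL$ into $\ML(\idis)$, modal logic with
intuitionistic disjunction, and gave a converse translation for formulas in
which $\idis$ is not nested.

Hella, Luosto, Sano and Virtema \cite{HLSV} showed that the two logics are in
fact equally expressive. They also identified the definable classes: over a
finite set of proposition symbols, a nonempty class of models with teams is
definable in either logic exactly when it is downward closed and closed under
team $k$-bisimulation for some $k$. The propositional precursors of this
theorem are due to Ciardelli \cite{Ci} for inquisitive logic, and to Huuskonen
for propositional dependence logic (see \cite{YangThesis,YV}).

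The hard part is to define a given class with dependence atoms, since
$\idis$ is not available for listing the admissible teams. The proof in
\cite{HLSV} first establishes the characterization for $\ML(\idis)$, using a
back-and-forth lemma for teams and a disjunction of characteristic formulas.
It then passes to $\EMDL$ by Huuskonen's construction, which has four layers.
One writes a formula saying that at most one type occurs in the team, and
iterates it to say that at most $m$ types occur. A counting argument turns
this into a formula saying that some type from a given set is missing.
Finally one takes a conjunction over all counterexamples to the class.
We know of no earlier proof that avoids this construction.

In this paper we replace both definability arguments by the recursion
\[
  \delta\;:=\;(\tau\lor\delta_0)\land(\dep{\tau}\lor\delta_1).
\]
Here $\tau$ is a type, $\delta_0$ describes the admissible teams in which
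$\tau$ does not occur, and $\delta_1$ describes those among them that remain
admissible when $\tau$ is added. No counting is needed to verify the formula:
whenever one of its disjunctions matters, there is only one way to split the
team. The decomposition behind it is classical. It is Shannon's expansion of a
Boolean function \cite{Shannon}, or, for simplicial complexes, the passage to
the deletion and the link of a vertex (see e.g.\ \cite{PB}). What appears to
be new is that one constancy atom suffices to carry it out in team semantics.

For the other direction we claim no novelty. We use the disjunctive normal
form of Sevenster \cite{Sev} and Lohmann and Vollmer \cite{LV}; see also
\cite{SV,Yang17}. In \cite{HLSV} this normal form is obtained as a consequence
of the characterization. Proving it first makes the back-and-forth lemma
unnecessary. It also gives, in a few lines, the exponential lower bound of
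\cite{HLSV} for translations from $\EMDL$ into $\ML(\idis)$.

\section{Background}

This section fixes the definitions, which agree with those of \cite{HLSV}, and
recalls two standard facts about basic modal logic.

\subsection{Syntax and team semantics}

Throughout, $\Phi$ is a nonempty set of proposition symbols. The formulas of
$\ML(\Phi)$ are built from the literals $p$ and $\lnot p$, $p\in\Phi$, by means
of $\land$, $\lor$, $\Diamond$ and $\Box$. The logic $\ML(\idis)$ has the
further binary connective $\idis$. The logic $\EMDL$ has instead the further
atoms $\dep{\psi_1,\dots,\psi_n,\theta}$, where $n\ge 0$ and
$\psi_1,\dots,\psi_n,\theta\in\ML$.

Let $K=(W,R,V)$ be a Kripke model over $\Phi$. For $w\in W$ and
$\alpha\in\ML(\Phi)$, the notation $K,w\models\alpha$ refers to ordinary Kripke
semantics. In that semantics, negations can be pushed inwards, so every Boolean
combination of $\ML$-formulas can be written as an $\ML$-formula. A
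\emph{team} is a set $T\subseteq W$. We let $R[T]$ be the set of successors of
states in $T$, and write $T[R]S$ if $S\subseteq R[T]$ and every state in $T$
has a successor in $S$.

\begin{definition}
Truth in a team is given by the clauses
\begin{align*}
K,T\models p &\iff T\subseteq V(p),\\
K,T\models\lnot p &\iff T\cap V(p)=\emptyset,\\
K,T\models\varphi\land\psi &\iff K,T\models\varphi\text{ and }K,T\models\psi,\\
K,T\models\varphi\lor\psi &\iff T=T_1\cup T_2\text{ for some $T_1,T_2$ with }
   K,T_1\models\varphi\text{ and }K,T_2\models\psi,\\
K,T\models\Diamond\varphi &\iff K,S\models\varphi\text{ for some $S$ with }T[R]S,\\
K,T\models\Box\varphi &\iff K,R[T]\models\varphi,\\
K,T\models\varphi\idis\psi &\iff K,T\models\varphi\text{ or }K,T\models\psi.
\end{align*}
Moreover, $K,T\models\dep{\psi_1,\dots,\psi_n,\theta}$ if and only if any two
states in $T$ that agree on $\psi_1,\dots,\psi_n$ also agree on $\theta$.
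\end{definition}

Thus the \emph{constancy atom} $\dep{\theta}$ holds in $T$ when $\theta$ is
true in all states of $T$ or false in all of them. Formulas of $\ML$ are
\emph{flat}, in the following sense.

\begin{proposition}[\cite{Sev}]\label{flat}
If $\alpha\in\ML$, then $K,T\models\alpha$ if and only if $K,w\models\alpha$
for all $w\in T$.
\end{proposition}

\begin{proof}
By induction on $\alpha$. Witnesses are needed only in the direction from right
to left. For $\beta\lor\gamma$, take the states of $T$ that satisfy $\beta$ and
those that satisfy $\gamma$. For $\Diamond\beta$, take the states of $R[T]$
that satisfy $\beta$.
\end{proof}

\subsection{Definable classes}

We write $\KT(\Phi)$ for the class of pairs $(K,T)$ consisting of a Kripke
model over $\Phi$ and one of its teams. A formula $\varphi$ \emph{defines} the
class $\Vert\varphi\Vert=\{(K,T)\in\KT(\Phi)\mid K,T\models\varphi\}$. Two
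formulas are \emph{equivalent} if they define the same class, and
$\EMDL\equiv\ML(\idis)$ means that, over every $\Phi$, the two logics define
the same classes. A class $\cK\subseteq\KT(\Phi)$ is \emph{downward closed} if
$(K,T)\in\cK$ and $S\subseteq T$ imply $(K,S)\in\cK$.

\subsection{Bisimulation in Kripke semantics}

Two pointed models are \emph{$0$-bisimilar} if they agree on all $p\in\Phi$.
They are \emph{$(k+1)$-bisimilar} if they are $0$-bisimilar and every successor
of either point is $k$-bisimilar to some successor of the other. We denote
$k$-bisimilarity by $K,w\bis{k}K',w'$. The \emph{modal depth} of an
$\ML$-formula is the maximal number of nested modalities in it.

Call a finite set $\Theta\subseteq\ML(\Phi)$ a \emph{partition} if every
pointed model over $\Phi$ satisfies exactly one member of $\Theta$. The next
proposition is textbook material; see e.g.\ \cite{GO}.

\begin{proposition}\label{hintikka}
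Let $k\in\mathbb{N}$.
\begin{enumerate}
\item Pointed models that are $k$-bisimilar agree on all $\ML(\Phi)$-formulas
of modal depth at most $k$.
\item If $\Phi$ is finite, there is a partition $\Theta_k$ such that two
pointed models satisfy the same member of $\Theta_k$ if and only if they are
$k$-bisimilar.
\end{enumerate}
\end{proposition}

\begin{proof}
Claim (i) follows by induction on the formula. For (ii), let $\Theta_0$ consist
of the conjunctions that affirm or deny each $p\in\Phi$. Let $\Theta_{k+1}$
consist of the conjunctions that affirm or deny each $p\in\Phi$ and each
$\Diamond\tau$, $\tau\in\Theta_k$. By induction on $k$, satisfying the same
member of $\Theta_k$ is just a restatement of the definition of $\bis{k}$.
\end{proof}

\section{Normal form and team bisimulation}

In this section we show that the closure conditions are necessary for
definability. Here $\Phi$ may be infinite.

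\begin{definition}[\cite{HLSV}]
Pairs $(K,T),(K',T')\in\KT(\Phi)$ are \emph{team $k$-bisimilar} if every state
of either team is $k$-bisimilar to some state of the other. A class is
\emph{closed under team $k$-bisimulation} if it contains every pair that is
team $k$-bisimilar to one of its members.
\end{definition}

Everything in this section follows from the normal form mentioned in the
introduction.

\begin{lemma}\label{nf}
For every formula $\varphi$ of $\EMDL(\Phi)$ or $\ML(\idis)(\Phi)$ there is a
finite nonempty set $D(\varphi)\subseteq\ML(\Phi)$ such that, for all $(K,T)$,
\[
  K,T\models\varphi\iff K,T\models\alpha\text{ for some }\alpha\in D(\varphi).
\]
In particular, $\varphi$ is equivalent to a formula of $\ML(\idis)$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$. For a literal, put $D(\varphi)=\{\varphi\}$.

The atom $\dep{\psi_1,\dots,\psi_n,\theta}$ holds in $T$ exactly when there is
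a function $f\colon\{0,1\}^n\to\{0,1\}$ such that, in every state of $T$, the
truth value of $\theta$ is $f$ applied to the truth values of
$\psi_1,\dots,\psi_n$. For fixed $f$, this condition on a state is a Boolean
combination of $\psi_1,\dots,\psi_n,\theta$, so it is expressed by some
$\alpha_f\in\ML$. By Proposition~\ref{flat}, the set of all $\alpha_f$ is as
required.

For compound formulas, put
\begin{align*}
D(\varphi\idis\psi)&=D(\varphi)\cup D(\psi),\\
D(\varphi\circ\psi)&=\{\alpha\circ\beta\mid\alpha\in D(\varphi),\
   \beta\in D(\psi)\} &&\text{for }\circ\in\{\land,\lor\},\\
D(M\varphi)&=\{M\alpha\mid\alpha\in D(\varphi)\}
   &&\text{for }M\in\{\Diamond,\Box\}.
\end{align*}
The cases $\idis$, $\land$ and $\Box$ are immediate. For $\lor$ and $\Diamond$
it suffices to exchange two existential quantifiers: choosing the witnessing
teams first and the members of $D(\varphi)$ and $D(\psi)$ afterwards is the
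same as choosing them in the opposite order.
\end{proof}

\begin{theorem}\label{necessary}
If $\varphi$ is a formula of $\EMDL(\Phi)$ or $\ML(\idis)(\Phi)$, then
$\Vert\varphi\Vert$ is nonempty, downward closed, and closed under team
$k$-bisimulation for some $k$.
\end{theorem}

\begin{proof}
By Lemma~\ref{nf} and Proposition~\ref{flat}, $\varphi$ holds in a team if and
only if some $\alpha\in D(\varphi)$ is true in all of its states. This
condition holds for the empty team and passes to subteams. By
Proposition~\ref{hintikka}(i), it also passes to team $k$-bisimilar teams,
where $k$ is the largest modal depth of a formula in $D(\varphi)$.
\end{proof}

\section{Expressive completeness of $\EMDL$ and $\ML(\idis)$}

We now prove the main theorem of \cite{HLSV}.

\begin{theorem}\label{main}
Let $\Phi$ be finite, and let $\cK\subseteq\KT(\Phi)$ be nonempty. The
following are equivalent:
\begin{enumerate}
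\item $\cK$ is definable in $\EMDL$;
\item $\cK$ is definable in $\ML(\idis)$;
\item $\cK$ is downward closed and closed under team $k$-bisimulation for some
$k\in\mathbb{N}$.
\end{enumerate}
\end{theorem}

The proof needs one more lemma. Given a partition $\Theta$, the \emph{type} of
a state is the member of $\Theta$ that it satisfies, and $\Tp(K,T)$ is the set
of types of the states in $T$.

\begin{lemma}\label{shannon}
Let $\Theta$ be a partition, and let $\cF$ be a family of subsets of $\Theta$
that contains $\emptyset$ and is closed under subsets. Then there is
$\delta\in\EMDL(\Phi)$ such that, for all $(K,T)$,
\[
  K,T\models\delta\iff\Tp(K,T)\in\cF.
\]
\end{lemma}

\begin{proof}
We use induction on $|\cF|$. If $\cF=\{\emptyset\}$, take $p\land\lnot p$.
Otherwise choose $\tau$ with $\{\tau\}\in\cF$, and put
\[
  \cF_0=\{\Gamma\in\cF\mid\tau\notin\Gamma\},\qquad
  \cF_1=\{\Gamma\in\cF_0\mid\Gamma\cup\{\tau\}\in\cF\}.
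\]
Both families contain $\emptyset$ and are closed under subsets, and
$\cF_1\subseteq\cF_0\subsetneq\cF$. Let $\delta_0$ and $\delta_1$ be the
formulas given for them by the induction hypothesis, and define
\[
  \delta\;:=\;(\tau\lor\delta_0)\land(\dep{\tau}\lor\delta_1).
\]

Fix $(K,T)$. Let $A$ be the set of states of type $\tau$ in $T$, let
$B=T\setminus A$, and let $\Gamma=\Tp(K,B)$. A subteam of $T$ that satisfies
$\delta_0$ or $\delta_1$ is contained in $B$, and one that satisfies $\tau$ is
contained in $A$. So $(A,B)$ is the only split that can witness
$\tau\lor\delta_0$, and the first conjunct holds if and only if
$\Gamma\in\cF_0$.

Suppose that $A=\emptyset$, so that $\Tp(K,T)=\Gamma$. The second conjunct is
then witnessed by the split $(T,\emptyset)$. Hence $K,T\models\delta$ if and
only if $\Gamma\in\cF_0$, that is, if and only if $\Tp(K,T)\in\cF$.

Suppose that $A\neq\emptyset$, so that $\Tp(K,T)=\Gamma\cup\{\tau\}$. In a
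split witnessing $\dep{\tau}\lor\delta_1$, the right part lies in $B$, so the
left part contains $A$. As $\tau$ is constant on the left part, that part is
exactly $A$. Thus $(A,B)$ is again the only candidate, and the second conjunct
holds if and only if $\Gamma\in\cF_1$. In that case the first conjunct holds
too. Hence $K,T\models\delta$ if and only if $\Gamma\in\cF_1$, that is, if and
only if $\Tp(K,T)\in\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{nf} gives (i)$\Rightarrow$(ii), and Theorem~\ref{necessary} gives
(ii)$\Rightarrow$(iii).

Assume (iii). Take types with respect to the partition $\Theta_k$ of
Proposition~\ref{hintikka}(ii), and let
\[
  \cF=\{\Tp(K,T)\mid(K,T)\in\cK\}.
\]
Two pairs are team $k$-bisimilar exactly when they have the same set of types.
Therefore $(K,T)\in\cK$ if and only if $\Tp(K,T)\in\cF$. Every subset of
$\Tp(K,T)$ is the set of types of a subteam of $T$, so $\cF$ is closed under
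subsets. Being nonempty, it contains $\emptyset$. The formula given by
Lemma~\ref{shannon} now defines $\cK$.
\end{proof}

\begin{corollary}\label{equiv}
$\EMDL\equiv\ML(\idis)$, over finite and infinite $\Phi$ alike.
\end{corollary}

\begin{proof}
One direction is Lemma~\ref{nf}. For the other, let
$\varphi\in\ML(\idis)(\Phi)$, and let $\Phi_0$ be the finite set of symbols
occurring in it. By Theorems~\ref{necessary} and~\ref{main}, some
$\delta\in\EMDL(\Phi_0)$ is equivalent to $\varphi$ on models over $\Phi_0$.
Neither formula is affected by the valuation of symbols outside $\Phi_0$, so
they are equivalent over $\Phi$.
\end{proof}

\begin{example}
Consider $p\idis q$, with the four conjunctions of literals in $p$ and $q$ as
types, and choose $\tau=p\land\lnot q$. The admissible teams in which $\tau$
does not occur are those satisfying $q$. The ones to which $\tau$ can be added
are those satisfying $p\land q$. So one step of the recursion shows that
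$p\idis q$ is equivalent to
\[
  \bigl((p\land\lnot q)\lor q\bigr)\land
  \bigl(\dep{p\land\lnot q}\lor(p\land q)\bigr).
\]
\end{example}

\begin{remark}
Neither hypothesis of Theorem~\ref{main} can be dropped. Nonemptiness is tacit
in \cite{HLSV}: the empty class satisfies (iii), but every formula holds in
the empty team. Finiteness of $\Phi$ is assumed in the sufficiency theorem of
\cite{HLSV}. If $\Phi$ is infinite, the class of pairs $(K,T)$ with
$T\subseteq V(p)$ for all $p\in\Phi$ satisfies (iii) with $k=0$. It is not
definable, because a formula mentions only finitely many symbols.
\end{remark}

\section{The size of translations}

The lower bound of \cite{HLSV} is proved there by means of a notion of
dimension. The same count can be made directly on the sets $D(\varphi)$.

\begin{theorem}[\cite{HLSV}]
Let $p_1,\dots,p_n,q$ be distinct. Every $\varphi\in\ML(\idis)$ equivalent to
$\dep{p_1,\dots,p_n,q}$ contains at least $2^n$ occurrences of $\idis$.
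\end{theorem}

\begin{proof}
Let $d$ be the number of occurrences of $\idis$ in $\varphi$. The construction
in Lemma~\ref{nf} gives $|D(\varphi)|\le 2^d$, by induction, since
$2^a\cdot 2^b=2^{a+b}$ and $2^a+2^b\le 2^{a+b+1}$.

Take a model with $W=\{0,1\}^{n+1}$ in which $p_1,\dots,p_n,q$ are interpreted
by the coordinates. The graph $T_f$ of any function
$f\colon\{0,1\}^n\to\{0,1\}$ satisfies the atom, and hence some member of
$D(\varphi)$. If $T_f$ and $T_g$ satisfy the same member, then by
Proposition~\ref{flat} so does $T_f\cup T_g$. This union then satisfies the
atom, which forces $f=g$. Thus $2^{2^n}\le|D(\varphi)|\le 2^d$.
\end{proof}

\section{Summary}

We proved the characterization of $\EMDL$ and $\ML(\idis)$ due to Hella,
Luosto, Sano and Virtema, and with it the equivalence of the two logics, from
two lemmas. The first is the known normal form, which shows that a definable
class is a finite union of $\ML$-definable ones and so has the required
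closure properties. The second defines any class with these properties by
removing one type at a time, at the cost of one constancy atom per step.

Our recursion depends on the class being defined, and is not a fixed context
into which the disjuncts of $\varphi\idis\psi$ are substituted. This is to be
expected, since Yang \cite{YangUnif} showed that $\idis$ has no uniform
definition in propositional dependence logic. It would be interesting to know
whether similar expansions shorten the expressive completeness proofs for
union closed or convex team logics \cite{YangUC,AK}.

\end{document}
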